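\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\MC}{M_{\rm C}}
\newcommand{\MNC}{M_{\rm NC}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\lune}{lune}

\title{The Bottleneck Ratio of Non-Crossing Matching in the Plane is $2/\sqrt3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $2n$ points in general position in the plane. Let $bn(\MC)$ be the least possible length of a longest edge in a perfect matching of $P$, and let $bn(\MNC)$ be the same quantity for non-crossing perfect matchings. We prove that $bn(\MNC)\le \frac{2}{\sqrt3}\,bn(\MC)$, and that the constant $2/\sqrt3\approx1.1547$ is best possible. Consequently, the value $bn(\MNC)$ can be approximated within a factor of $2/\sqrt3$ in polynomial time. We also prove that every smaller constant factor is NP-hard to achieve.
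\end{abstract}

\section{Introduction}

Let $P$ be a set of $2n$ points in the plane, no three on a line. We draw matchings of $P$ with straight segments, and write $bn(M)$ for the length of a longest edge of $M$. A matching is \emph{non-crossing} if no two of its edges meet. Let $\MC$ minimize $bn(\cdot)$ over all perfect matchings of $P$, and let $\MNC$ minimize it over the non-crossing ones. This paper determines how large $bn(\MNC)/bn(\MC)$ can be.

When the objective is total length, forbidding crossings costs nothing, since two crossing edges can be exchanged for two opposite sides of their convex hull. For the bottleneck objective such an exchange may lengthen the longest edge. The new edges may also cross further edges, so the losses could accumulate. We show that, with the right exchanges, the total loss is below $16\%$.

\subsection{Related work}

The closest earlier work is that of Abu-Affash, Carmi, Katz and Trabelsi~\cite{ACKT}. Using a grid, they convert any perfect matching of a set in general position into a non-crossing one, increasing the bottleneck by a factor of at most $2\sqrt{10}\approx6.32$. They remark that the factor can be lowered to $(1+\sqrt2)\sqrt5\approx5.40$, and give an example with ratio $\sqrt{85}/8\approx1.1524$. They also show that approximating $bn(\MNC)$ within a factor below $3\sqrt2/4\approx1.0607$ is NP-hard, building on a reduction of Carlsson et al.~\cite{Carlsson} for the bipartite problem.

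Abu-Affash, Biniaz, Carmi, Maheshwari and Smid~\cite{ABCMS} obtain shorter edges by leaving a constant fraction of the points unmatched. For points in convex position, Savi\'c and Stojakovi\'c~\cite{SS} find $\MNC$ in $O(n^2)$ time. The unrestricted matching $\MC$ can be found in polynomial time. Chang, Tang and Lee~\cite{CTL} do this through relative neighborhood graphs, and Katz and Sharir~\cite{KS} give a randomized $O(n^{\omega/2}\log n)$-time algorithm, where $\omega>2$ is any valid exponent for matrix multiplication.

\subsection{Our results}

In Section~2 we construct sets whose ratio $bn(\MNC)/bn(\MC)$ tends to $2/\sqrt3$. We then use them to show that approximating $bn(\MNC)$ within any smaller constant factor is NP-hard. As in~\cite{ACKT,Carlsson}, the reduction starts from planar 3-SAT and represents variables by even cycles.

In Section~3 we prove that the ratio never exceeds $2/\sqrt3$. This settles both the worst-case ratio and the approximability of the optimal value. The procedure behind the proof is finite, but we do not show that it runs in polynomial time. Thus we do not improve the polynomial-time \emph{construction} of a matching given in~\cite{ACKT}.

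The upper bound uses Edmonds' alternating trees~\cite{Edmonds}, drawn without crossings, and the empty lunes that define relative neighborhood graphs. Its nested removal of blocking edges is in the spirit of Haxell's argument for hypergraph matchings~\cite{Haxell}. The constant comes from an elementary fact: a point within distance $\sqrt3/2$ of a segment of length at most $1$ is within distance $1$ of one of its ends. The same constant appears in a recent edge-counting bound for plane subgraphs of disk graphs~\cite{AMM}.

\section{Lower Bound and Hardness Proof}

\begin{theorem}\label{thm:lower}
Let $\varepsilon>0$. There is a set in general position with $bn(\MNC)/bn(\MC)>2/\sqrt3-\varepsilon$. Moreover, it is NP-hard to approximate $bn(\MNC)$ within a factor of $2/\sqrt3-\varepsilon$, even for sets in general position.
\end{theorem}

Both statements rest on a configuration that forbids one prescribed edge. Fix $L$ with $1<L<2/\sqrt3$, and choose $s\in[0.55,1/\sqrt3)$ such that $\Lambda=\sqrt{1+s^2}>L$. Let $\eta\in(0,\Lambda-L)$ be sufficiently small.

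\paragraph{Strips.}
Start with a segment $v_0v_1$ whose length is in $[1,1.1]$ and whose direction is in $[52^\circ,55^\circ]$. For $i\ge0$, place $v_{i+2}$ at distance $1$ from the line $v_iv_{i+1}$, with its foot on the segment $v_iv_{i+1}$ at distance $s$ from $v_i$. Put it to the right of the directed segment for even $i$, and to the left for odd $i$. Extend this altitude by $\eta$ beyond its foot, to a point $x_{i+2}$. The \emph{pin} $v_{i+2}x_{i+2}$ has length $1+\eta$ and crosses $v_iv_{i+1}$.

We have $|v_iv_{i+2}|=\Lambda$, and the lengths $\ell_i=|v_iv_{i+1}|$ satisfy $\ell_{i+1}=\sqrt{1+(\ell_i-s)^2}$. They increase to the fixed point $\Lambda^2/(2s)<1.185$, which exceeds $\Lambda$ because $s<1/\sqrt3$. Choose $k\ge2$ with $\ell_{k-1}>L$. The \emph{strip on $v_0v_1$} consists of the points $v_j,x_j$ for $2\le j\le k$.

In the triangle $v_iv_{i+1}v_{i+2}$, the angle at $v_i$ lies in $[60^\circ,61.2^\circ]$. The angle $\beta_i$ at $v_{i+1}$ lies in $[57.5^\circ,67.1^\circ]$ and decreases with $i$. The direction of $v_{2j}v_{2j+1}$ is that of $v_0v_1$ plus $\sum_{i<j}(\beta_{2i}-\beta_{2i+1})$, and this sum lies in $[0^\circ,10^\circ]$. It follows that the directions satisfy
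\begin{equation}\label{eq:dir}
v_{2j}v_{2j+1}:\ [52^\circ,65^\circ],\qquad
v_{2j+1}v_{2j+2}:\ [-71^\circ,-47^\circ],\qquad
v_iv_{i+2}:\ [-15^\circ,15^\circ].
\end{equation}
In particular the triangles do not overlap, and the pins are pairwise disjoint for small $\eta$.

\begin{lemma}\label{lem:strip}
Suppose that $P$ contains $v_0$, $v_1$ and the strip, and that all its other points are at distance more than $L$ from $v_2,\dots,v_k$. Then every non-crossing perfect matching of $P$ with bottleneck at most $L$ contains all the pins. Hence it does not contain $v_0v_1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:dir}, the vector $v_{j-2}v_j$ makes an acute angle with every vector $v_iv_{i+1}$. So every point of the polyline $v_0v_1\cdots v_{j-2}$ is at distance at least $\Lambda$ from $v_j$. Therefore $v_j$ is at distance more than $L$ from $v_0,\dots,v_{j-2}$ and from $x_2,\dots,x_{j-1}$.

Proceed by downward induction on $j$. If the pins of larger index are in the matching, then $v_j$ is matched to $x_j$ or to $v_{j-1}$. The edge $v_{j-1}v_j$ is too long when $j=k$, and is crossed by the pin $v_{j+1}x_{j+1}$ when $j<k$.
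\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $|v_0v_1|=1$, and let $P$ consist of $v_0$, $v_1$ and the strip. The pins together with $v_0v_1$ show that $bn(\MC)\le1+\eta$, whereas Lemma~\ref{lem:strip} gives $bn(\MNC)>L$. A small perturbation achieves general position. Letting $L\to2/\sqrt3$ and $\eta\to0$ proves the first statement.

For the second statement we reduce from planar 3-SAT, which is NP-complete~\cite{Lichtenstein}. By repeating literals, assume that each clause has exactly three occurrences of literals.

\medskip\noindent{\bf Crossings.}
The crossing gadget has the five points
\[
a=(0.9,0.42),\quad a'=-a,\quad c=(-0.26,0.42),\quad c'=-c,\quad o=-0.005\,a .
\]
The segments $cc',oa,oa',oc,oc'$ are shorter than $1$. The segment $oa$ crosses $cc'$, and $oa'$ does not. Since $|ac|=|a'c'|=1.16>L$, the only other pairs within distance $L$ are $c'a$ and $ca'$.

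The segment $c'a$ has length about $1.056$ and direction about $52.7^\circ$. Add the strip on $v_0v_1=c'a$, and its reflection through the origin. Finally, attach four vertical \emph{wires} of points, going up from $a$ and $c$ and down from $a'$ and $c'$, each with first step $0.99$.

We check the hypothesis of Lemma~\ref{lem:strip} for the first strip; the second is symmetric. By~\eqref{eq:dir}, each $v_j$ with $j\ge2$ has abscissa more than $1.36$, so it is at distance more than $L$ from every point of abscissa at most $0.2$. This leaves the wires at $a$ and $c'$. Seen from the base of either wire, $v_j$ is at distance at least $1$, and at an angle of at least $75^\circ$ from the wire. Its distance from each wire point is thus at least $2\cdot0.99\sin37.5^\circ>L$. Hence all pins are forced, and the edges $c'a$ and $ca'$ are unavailable.

\medskip\noindent{\bf Variables and clauses.}
Draw each variable as a closed curve, and each clause as a plane $K_4$. For each occurrence of a variable in a clause, let a thin finger of the variable's curve cross an outer edge of the $K_4$ twice. Use the three outer edges for the three occurrences. As the formula is planar, this can be done with no other crossings, using axis-parallel polylines on a grid of polynomial size.

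Enlarge the drawing by a constant factor depending on $L$, and replace each crossing by a gadget. Route the variable's curve through $a,o,a'$ and the clause's edge through $c,c'$. This is possible, with $a$ on either side, because the wires leave the gadget in the cyclic order $c,a,c',a'$. Keep all curves well away from each other and from the strips, except as described.

Put points at all bends and branchings, and along the curves at spacings in $[0.85,0.99]$. Since $0.85\sqrt2>L$, the only pairs of curve points within distance $L$ are consecutive points and the pairs listed above. Every sufficiently long straight piece can be given either parity of points. We can therefore arrange the following.
\begin{itemize}
\item Each variable becomes an even cycle, colored alternately black and white, on which every point $o$ is black. Its two perfect matchings represent the two truth values. Each gadget is oriented so that $oa$ belongs to the matching that makes the corresponding literal false.
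\item Each edge of a $K_4$ becomes a path with an odd number of edges, on which every edge $cc'$ is in an odd position. The subdivided $K_4$ has three perfect matchings. Each of them uses the odd-position edges of exactly one outer path, which we call \emph{active}, and each outer path is active in one of them.
\end{itemize}

\noindent{\bf Correctness.}
Given a satisfying assignment, take all pins and the corresponding matchings of the variable cycles. In each clause, make the path of a true literal active. No gadget uses both $oa$ and $cc'$, so this matching is non-crossing. Its bottleneck is $1+\eta$.

Conversely, consider a non-crossing perfect matching with bottleneck at most $L$. It contains all pins. A white point of a variable cycle can then be matched only to one of its two black neighbors, so each cycle is matched within itself and defines a truth value. Each subdivided $K_4$ must now be matched within itself too. On its active path $cc'$ is used, so $oa$ is not, and the corresponding literal is true.

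All the inequalities used have a slack that is independent of the formula. We may thus perturb the points, in polynomial time, to rational points in general position. It is then NP-hard to distinguish $bn(\MNC)\le1+2\eta$ from $bn(\MNC)>L$.
\end{proof}

\section{Upper Bound}

Scale $P$ so that $bn(\MC)=\sqrt3/2$, and call a segment \emph{short} if its length is at most $1$. Let $\nu$ be the largest size of a non-crossing matching with short edges. We assume that $\nu<n$ and derive a contradiction.

We grow an alternating tree without crossings. Counting provides a short segment that would enlarge the tree, but this segment may cross edges of the tree. We remove those edges recursively, in two stages. The first stage makes all crossings steep. The second turns the desired segment into an obstacle, and reroutes the crossing edges around it.

\subsection{Plane alternating trees}

A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. A \emph{plane alternating tree} is a partition of $P$ into $m\ge1$ \emph{blossoms}, $m-1$ \emph{inner} points and a remainder $R$, together with a crossing-free graph of short edges. This graph consists of
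\begin{itemize}
\item a factor-critical graph on each blossom;
\item two \emph{needles} at each inner point, joining it to points of blossoms, such that contracting the blossoms turns the needles into a tree;
\item a matching $N$ in $R$, with $|N|+(|P\setminus R|-1)/2=\nu$.
\end{itemize}
The points of the blossoms are \emph{outer}. The outer end of a needle is its \emph{apex}, and the inner end is its \emph{tip}. A matching of size $\nu$, with one unmatched point as the only blossom, is an example. Fix a plane alternating tree with the largest possible number of outer points. From now on only its needles will be changed.

A \emph{branch} $S$ consists of some $k\ge1$ blossoms and $k-1$ inner points. A \emph{wiring} of $S$ is a crossing-free set of short needles, two per inner point of $S$, that forms a tree on its blossoms and inner points. Let $Y=Y(S)$ be the set $P$ without the inner points of $S$.

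For a segment $pq$, let $\lune(pq)=\{v:|vp|<|pq|,\ |vq|<|pq|\}$. Let $f\ne g$ be segments with ends in $P$, and let $v\in P\cap\lune(g)$. We say that $f$ \emph{shields} $v$ from $g$ if $v\in\lune(f)$ and $f$ meets both segments joining $v$ to the ends of $g$. Then $f$ meets every segment from $v$ to $g$, and subtends a strictly larger angle at $v$ than $g$ does. For fixed $v$, shielding is transitive. A set of segments \emph{covers} $g$ if every point of $Y\cap\lune(g)$ is shielded from $g$ by one of its members.

\paragraph{Obstacles.}
Let $\cO$ be a set of short segments with ends in $Y$, called \emph{obstacles}. A crossing $z$ of two obstacles is a \emph{corner}. The four segments from $z$ to their ends are its \emph{arms}, and they bound four \emph{sectors}.

We treat obstacles as slits. A path is \emph{free} if it never passes from one side of an obstacle to the other, except through a point of $Y$. It may run along one side of an obstacle, and at a corner it stays in one sector. A point $w$ \emph{sees} a point $z$ if the segment $wz$ is free. An \emph{exit} of $S$ is a segment that crosses no obstacle and joins a point of some blossom $K$ of $S$ to a point of $Y\setminus K$.

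We call $\cO$ \emph{admissible} for $S$ if the crossed obstacles are divided into \emph{spines} and \emph{teeth} as follows. Every crossing is between a spine and a tooth, and each tooth crosses only one obstacle. A tooth joins an outer point, its apex, to an inner point, its tip. The two ends of a spine do not lie in the same blossom. Finally, whenever a spine $e=ay$ crosses a tooth $f=qt$ with apex $q$ at a corner $z$:
\begin{enumerate}
\item[(C1)] each sector at $z$ has angle at most $120^\circ$;
\item[(C2)] no outer point of $S$ that sees $z$ lies in $\lune(e)\cup\lune(f)$;
\item[(C3)] if $q$ and $a$ lie in the same blossom, then $|az|+|zt|\le|qz|$; the same holds with $y$ in place of $a$.
\end{enumerate}

\subsection{Shortest exits}

In this subsection $\cO$ is admissible for $S$, and needles of $S$ play no role. Let $r$ be the length of a shortest exit, with $r=\infty$ if there is none. Let $K$ be a blossom of $S$. Shortest free paths bend only at points of $Y$, which gives two facts.
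\begin{enumerate}
\item[(F1)] A free path of length less than $r$ that starts in $K$ meets $Y$ only in points of $K$.
\item[(F2)] Suppose that $w\in K$, that the two-segment path $wmp$ is free, and that the triangle $wmp$ has diameter less than $r$. If $p\in Y$, then $p\in K$. In any case, some point of $K$ in the triangle sees $p$ from the side, or sector, in which the path arrives.
\end{enumerate}
For (F2), pull the path taut. It becomes a convex chain inside the triangle whose links are shorter than $r$, and (F1) applies to the links one after another.

Call an arm a \emph{ray} if it ends in $K$, contains no other corner, and is shorter than $r$.

\begin{lemma}\label{lem:corner}
Suppose that a free path of length $\ell<r$ leads from $K$ to a corner $z$. Then one of the two arms of the sector in which it arrives is a ray of length at most $\ell$.
\end{lemma}

\begin{proof}
Take the path shortest. Its last point $w$ of $Y$ lies in $K$ and sees $z$, and $|wz|\le\ell$. By (C1), one of the two arms, $zp$, makes an angle of at most $60^\circ$ with $zw$. We say that $w$ \emph{faces} $p$ at $z$. Then $|wp|\le\max(|wz|,|zp|)$.

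Let $pp'$ be the obstacle containing this arm. If $|zp|>|wz|$, then $|wp|<|pp'|$ and $|wp'|\le|wz|+|zp'|<|pp'|$, contrary to (C2). Hence
\begin{equation}\label{eq:face}
|zp|\le|wz|\qquad\text{and}\qquad |wp|\le|wz| .
\end{equation}
If the arm contains no other corner, then (F2) gives $p\in K$, as required.

It remains to show that no point $w\in K$ faces, at a corner $z$ with $|wz|<r$, an arm containing another corner. Take a counterexample with $d=|wz|$ minimal. The arm belongs to a spine $ay$, say it is $za$. Let $z=z_0,z_1,\dots,z_k$, with $k\ge1$, be its corners in order, and put $z_{k+1}=a$. We find points $w_0,\dots,w_k\in K$ such that the path $w_iz_iz_{i+1}$ is free and the triangle $w_iz_ia$ has diameter at most $d$. By~\eqref{eq:face} we can take $w_0=w$.

Let $i<k$ and write $z'=z_{i+1}$. By (F2), a point $w'\in K$ of the triangle $w_iz_iz'$ sees $z'$, in a sector bounded by $z'y$ and an arm of a tooth $qt$. As $z'$ is interior to a side of the triangle $w_iz_ia$, we have $|w'z'|<d$. By minimality, $w'$ does not face $y$ at $z'$. So it faces an end of the tooth. By the first part of the proof this end lies in $K$, so it is the apex $q$, and $|qz'|<d$. Put $w_{i+1}=q$.

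We must check that $|qa|\le d$. This is clear if $q$ lies in the triangle $w'z'a$. Otherwise $w'a$ meets $z'q$ at a point $m$. Since $|w'q|\le|w'z'|$ and $z'$ lies between $q$ and $t$, we have $|w't|\ge|w'q|$. So (C2) gives $|w't|\ge|qt|$. Hence $|w'm|\ge|w't|-|mt|\ge|qm|$, and $|qa|\le|qm|+|ma|\le|w'a|\le d$.

Finally, (F2) applied to $w_kz_ka$ gives $a\in K$. The apex $w_k$ of the tooth at $z_k$ is also in $K$. By (C3), the free path from $a$ through $z_k$ to the tip of this tooth has length at most $|w_kz_k|<r$. A tip is not outer, so this contradicts (F1).
\end{proof}

Delete all rays from the obstacles, keeping their corners, and denote the resulting system of segments by $\cO^*$. A path is \emph{almost free} if it is free with respect to $\cO^*$. A sector is \emph{intact} if neither of its arms is a ray.

\begin{lemma}\label{lem:rays}
Each corner has at most one ray. Facts \textup{(F1)} and \textup{(F2)} hold for almost free paths. An almost free path of length less than $r$ from $K$ cannot reach a corner in an intact sector.
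\end{lemma}

\begin{proof}
A tip is not in $K$, and the ends of a spine are not both in $K$. If both $qz$ and $az$ were rays, then by (C3) the free path $azt$ would contradict (F1). This proves the first claim.

Let $m$ lie on a ray $pz$. A free path from $K$ to $m$ shorter than $|pm|$ would extend along the ray to a free path to $z$ shorter than $|pz|$. Lemma~\ref{lem:corner} would then give a second ray at $z$. So there is no such path.

Now, if an almost free path from $K$ first crosses a ray $pz$ at $m$, replace its initial part by $pm$, taken on the far side of the ray. Repeating this gives a free path that is no longer and arrives in the same way. Thus (F1) and Lemma~\ref{lem:corner} apply to almost free paths. Every end of a segment of $\cO^*$ that is not in $Y$ is interior to another segment of $\cO^*$. So taut paths still bend only at points of $Y$, and (F2) follows as before.
\end{proof}

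At a corner with a ray, the two sectors next to the ray merge into a straight angle of $\cO^*$, and the other two sectors are intact. Consequently, a walk along one side of an obstacle, starting on $\cO^*$, is almost free until it reaches an intact sector or the end of the obstacle.

\begin{lemma}\label{lem:exit}
The branch $S$ has a short exit, and every shortest exit is covered by $\cO$.
\end{lemma}

\begin{proof}
\emph{Existence.} Suppose that $r>1$. Every blossom has odd size, so an edge of $\MC$ leaves it. Since $S$ has fewer inner points than blossoms, some blossom $K$ of $S$ is joined by an edge of $\MC$ to a point of $Y\setminus K$. Define rays and $\cO^*$ for this $K$.

An uncrossed obstacle with one end in $K$ has both ends in $K$, for otherwise it is a short exit. A crossed obstacle with an end in $K$ begins there with a ray. Let $A$ be the union of $K$ and the uncrossed obstacles with ends in $K$. Let $B$ be the union of $Y\setminus K$ and the rest of $\cO^*$. These are disjoint compact sets. A closest pair $\alpha\in A$, $\beta\in B$ has $|\alpha\beta|\le\sqrt3/2$, and the segment $\alpha\beta$ is almost free.

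We may assume that $\alpha\in K$ or $\beta\in Y$. Otherwise the two points are interior to parallel segments, and we slide the pair along them. The slide cannot end at a corner, since the other segment through that corner would come closer to $A$.

Suppose that $\beta\in Y$. If $\alpha\in K$, this contradicts (F1). Otherwise $\alpha\beta$ is perpendicular to the obstacle containing $\alpha$. Let $w\in K$ be the end of that obstacle nearer to $\alpha$. Then $|w\beta|^2\le\frac14+\frac34=1$, so (F2) gives $\beta\in K$, a contradiction.

Suppose that $\beta\notin Y$. Then $\alpha\in K$, and $\alpha\beta$ is perpendicular to an obstacle containing $\beta$. Let $p$ be the end of this obstacle nearer to $\beta$. Again the triangle $\alpha\beta p$ has diameter at most $1$. Walk from $\beta$ towards $p$, on the side of $\alpha$. If we reach an intact sector, then by (F2) a point of $K$ sees its corner from distance at most $1$, contrary to Lemma~\ref{lem:rays}. Otherwise we reach $p$ along $B$, so $p\notin K$, contrary to (F2). Hence $r\le1$.

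\medskip\noindent
\emph{Covering.} Let $g=ux$ be a shortest exit, with $u\in K$ and $x\notin K$, and let $v\in Y\cap\lune(g)$. Define $\cO^*$ for this $K$. Cut the triangle $uxv$ along $\cO^*$, and let $D$ be the closed piece adjacent to $g$.

We claim that $D$ contains no point of $Y$ other than $u$ and $x$. Sweep $D$ by a line parallel to $g$, starting at $g$. The swept part stays convex until it first meets another point $v'\in Y$. If this happens, then $uv'$ and $v'x$ are almost free and shorter than $r$. Then (F1) gives $v'\in K$ and next $x\in K$, which is false.

So $D$ is convex and does not contain $v$. By Lemma~\ref{lem:rays}, $D$ has no vertex at a corner in an intact sector. Hence $D$ is cut off from $v$ by a single segment $\alpha\beta$, with $\alpha\in uv$ and $\beta\in xv$, lying on an obstacle $f\ne g$. It remains to prove that $v\in\lune(f)$.

Otherwise we can write $f=pp'$ with $|p'v|\ge|f|$. The triangle inequality gives $|\alpha p|\le|\alpha v|$ and $|\beta p|\le|\beta v|$. The path $u\alpha p$, following $f$ on the side of $D$, has length at most $|uv|<r$. It therefore reaches no intact sector, so it is almost free and $p\in K$. The path $p\beta x$ is then almost free as well, and has length at most $|vx|<r$. This gives $x\in K$, a contradiction.
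\end{proof}

\subsection{Clearing an exit}

The next lemma is the heart of the proof. Its covering condition is needed only to carry the induction.

\begin{lemma}\label{lem:main}
Let $\cO$ be admissible for a branch $S$, and let $W_0$ be a wiring of $S$ that crosses no obstacle. Then there are a wiring $W$ of $S$ that crosses no obstacle and a short exit $g$ that crosses no needle of $W$, such that $g$ and all needles of $W\setminus W_0$ are covered by $\cO\cup W_0$.
\end{lemma}

We argue by induction on the number of inner points of $S$. Suppose that the lemma fails for $S$, $\cO$ and $W_0$. Call a wiring \emph{legal} if it crosses no obstacle and each of its needles belongs to $W_0$ or is covered by $\cO\cup W_0$. There are finitely many legal wirings, and $W_0$ is one of them.

Both stages use the following \emph{rerouting step}. Let $W$ be legal, and let $S'$ be a proper subtree of $W$ that is a branch. Form $\cO'$ by adding to $\cO$ the needles of $W$ outside $S'$. In Stage~2 we also add one segment that is covered by $\cO$. In both stages $\cO'$ will be admissible for $S'$, and will not be crossed by the needles of $S'$.

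By induction we can rewire $S'$ and obtain a short exit $g'$ of $S'$ that crosses no needle and no member of $\cO'$. Since $Y(S)\subseteq Y(S')$ and shielding is transitive,
\begin{equation}\label{eq:cover}
g'\text{ and all new needles are covered by }\cO\cup W,
\end{equation}
and hence by $\cO\cup W_0$. If $g'$ ended in $Y(S)$, the lemma would hold. So it ends at an inner point $x$ of $S$ outside $S'$. Delete the needle at $x$ that lies on the tree path from $x$ to $S'$, and insert $g'$ instead. The result is a legal wiring $W'$.

\subsubsection{Stage 1: Covering all needles}

We show that some legal wiring has all its needles covered by $\cO$. A \emph{bad pair} $(v,f)$ consists of a needle $f$ and a point $v\in Y\cap\lune(f)$ that no member of $\cO$ shields from $f$. Its \emph{angle} is the angle that $f$ subtends at $v$.

Suppose that every legal wiring has a bad pair. Choose $W$ to minimize first the largest angle $\theta$ of a bad pair, and then the number of bad pairs of angle $\theta$. Let $(v,f)$ be such a pair, and let $S'$ be the component of the tree $W-f$ containing the apex of $f$. Among all these choices of $W$ and $(v,f)$, take one with $S'$ largest. The needles added to $\cO$ cross nothing, so $\cO'$ is admissible for $S'$. Perform the rerouting step.

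Let $h$ be $g'$ or a new needle, and suppose that $(v',h)$ is a bad pair. By~\eqref{eq:cover}, some $f'\in W$ shields $v'$ from $h$. By transitivity, $(v',f')$ is a bad pair too, and its angle is larger. So $(v',h)$ has angle less than $\theta$. In particular $g'\ne f$, and no bad pair of angle at least $\theta$ is created.

If $x$ is the tip of $f$, then $f$ is deleted, and $W'$ has fewer bad pairs of angle $\theta$. Otherwise $f$ remains, and the component containing its apex gains the point $x$. Both outcomes contradict our choice.

\subsubsection{Stage 2: Removing the crossings}

Call a legal wiring \emph{clean} if all its needles are covered by $\cO$. Clean wirings exist by Stage~1. Let $e=ay$ be a shortest exit of $S$. By Lemma~\ref{lem:exit} it is short and covered by $\cO$. Since the lemma fails, every clean wiring has needles that cross $e$. These will be the teeth of the new spine $e$.

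\paragraph{The teeth satisfy (C1)--(C3).}
Let a needle $f=qt$ of a clean wiring, with apex $q$, cross $e$ at $z$. Neither $e$ nor $f$ crosses a member of $\cO$, and both are covered by $\cO$. So no point of $Y$ that sees $z$ lies in $\lune(e)\cup\lune(f)$. This gives (C2), and also
\begin{equation}\label{eq:lunes}
a,y\notin\lune(f),\qquad q\notin\lune(e).
\end{equation}

Suppose that $\angle qzy<60^\circ$, so that $|qy|<\max(|qz|,|zy|)$. If $|zy|\le|qz|$, then $y\in\lune(f)$. Otherwise $q\in\lune(e)$. Both contradict~\eqref{eq:lunes}. Likewise $\angle qza\ge60^\circ$, and (C1) follows.

For (C3), let $q$ and $a$ lie in the same blossom; the argument for $y$ is symmetric. Put $A=|az|$, $B=|zy|$, $Q=|qz|$ and $T=|zt|$. The path $qzy$ is free with respect to $\cO$ and leaves the blossom. Since $e$ is a shortest exit, (F2) gives
\begin{equation}\label{eq:far}
\max(Q,|qy|)\ge|e|.
\end{equation}
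Hence $Q+B\ge|e|$, that is, $Q\ge A$. Thus $|at|<A+T\le|f|$, and~\eqref{eq:lunes} gives $|qa|\ge|f|$. As $|qa|+|yt|<|e|+|f|$, we get $|yt|<|e|$. If $|qy|<|f|$, then~\eqref{eq:lunes} would give $|f|\le|yt|<|e|$, contrary to~\eqref{eq:far}. So $|qy|\ge|f|$ as well.

Stewart's theorem states that
\[
B\,|qa|^2+A\,|qy|^2=|e|\,(Q^2+AB).
\]
Substituting $|qa|,|qy|\ge Q+T$ gives $AB\ge2QT+T^2$. We also have $Q^2\ge A|e|$. This is clear if $Q\ge|e|$, and otherwise follows by substituting $|qa|\ge Q$ and $|qy|\ge|e|$. Therefore
\[
Q^2\ge A^2+AB\ge A^2+2QT+T^2\ge(A+T)^2,
\]
which is (C3).

\paragraph{Choosing the subtree.}
For a node of a clean wiring, that is, a blossom or an inner point, define its \emph{height} as the number of teeth $f$ of $e$ for which the node lies in the apex's component of $W-f$. Height rises by one from the tip of a tooth to its apex, and is constant along every other needle. Deleting the teeth splits the tree into components of constant height.

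Choose a clean wiring $W$ and one of these components $S'$, of maximum height, by the following priorities:
\begin{enumerate}
\item as few teeth as possible;
\item the largest sum of the heights of all nodes;
\item the largest $S'$.
\end{enumerate}
No tip of a tooth lies in $S'$, since the apex would be higher. So $S'$ is a proper subtree and a branch, and its needles do not cross $e$. Let $\cO'$ consist of $\cO$, $e$, and the needles outside $S'$. The only new crossings are those of $e$ with its teeth, so $\cO'$ is admissible for $S'$. Perform the rerouting step. By~\eqref{eq:cover} and transitivity, $W'$ is clean. It has no new teeth, because $e\in\cO'$.

If the needle deleted at $x$ is a tooth, this contradicts the first priority. Otherwise, let $Z$ be the part of the tree that this deletion cuts off from $S'$. Heights outside $Z$ do not change. All heights in $Z$ increase by the height of $S'$ minus the old height of $x$, which is non-negative. If the increase is positive, this contradicts the second priority. If it is zero, then $x$ joins the component $S'$, which contradicts the third. This proves Lemma~\ref{lem:main}.\qed

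\subsection{Putting everything together}

Apply Lemma~\ref{lem:main} to the whole tree, with the edges of the blossoms and of $N$ as obstacles. They do not cross, so they are admissible. We obtain new needles and a short segment $wy$ that crosses no edge, where $w$ is outer and $y$ is either in another blossom or in $R$. The three cases are those of Edmonds' algorithm.
\begin{itemize}
\item If $y$ is in another blossom, then $wy$ closes an odd cycle in the contracted tree. The blossoms and inner points on this cycle form a new factor-critical blossom. The number of outer points increases.
\item If $yy'\in N$, make $y$ an inner point with needles $wy$ and $y'y$, and make $\{y'\}$ a blossom. Again the number of outer points increases.
\item If $y\in R$ is unmatched, use the needles and the blossom edges to match all points of $P\setminus R$ except $w$. Adding $wy$ and $N$ gives a non-crossing matching of $\nu+1$ short edges.
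\end{itemize}
Each case is a contradiction, so $\nu=n$. Together with Theorem~\ref{thm:lower}, this gives our main result.

\begin{theorem}\label{thm:main}
Let $P$ be a set of $2n$ points in general position in the plane.
\begin{enumerate}
\item $bn(\MNC)\le\frac{2}{\sqrt3}\,bn(\MC)$, and no smaller constant is valid for all such sets.
\item The value $bn(\MNC)$ can be approximated within a factor of $2/\sqrt3$ in polynomial time. Unless ${\rm P}={\rm NP}$, no smaller constant factor can be achieved in polynomial time.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the algorithm remains to be given. Compute $\MC$, for instance by~\cite{CTL} or~\cite{KS}, and report $\frac{2}{\sqrt3}\,bn(\MC)$. By the first statement and $bn(\MC)\le bn(\MNC)$, this number lies between $bn(\MNC)$ and $\frac{2}{\sqrt3}\,bn(\MNC)$.
\end{proof}

\noindent{\bf Remarks.}
{\bf 1.} The matching need not be perfect. Applying the theorem to the points covered by any matching $M$ gives a non-crossing matching of the same points with bottleneck at most $\frac{2}{\sqrt3}\,bn(M)$.

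\noindent{\bf 2.} Each application of Lemma~\ref{lem:main} needs only polynomially many rerouting steps, but we have only a linear bound on the depth of the recursion. Whether a matching that attains the bound of Theorem~\ref{thm:main} can be found in polynomial time remains open. By Theorem~\ref{thm:lower}, such an algorithm would have the best possible approximation ratio, unless ${\rm P}={\rm NP}$.

\end{document}
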